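\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\set}[2]{\{#1 \,:\, #2\}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{sqlem}[thm]{Squaring Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Almost-monochromatic subsemigroups]{Almost-monochromatic subsemigroups via the pigeon-hole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golan and Tsaban determined the semigroups in which every finite coloring is
constant, up to finitely many exceptions, on an infinite subsemigroup.
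Their proof depends on Shevrin's classification of the unavoidable
subsemigroups of infinite semigroups.

We give a short proof that does not assume this classification. Necessity is
proved from first principles, by the pigeon-hole principle and a single
coloring, which separates elements from their squares. The only quoted result is
Hindman's Theorem, which is a special case of sufficiency.

The argument also yields the Golan--Tsaban version of Hindman's Theorem for
arbitrary semigroups.
\end{abstract}

\maketitle

\tableofcontents

\section{The Golan--Tsaban Theorem}

By a \emph{finite coloring} we mean a function with finitely many values, called
colors. For nonempty finite sets $H,H'\sub\N$, write $H<H'$ when $\max H<\min H'$.
The finite unions form of Hindman's Theorem reads as follows.

\begin{thm}[Hindman \cite{hindman}]\label{hind}
If the nonempty finite subsets of $\N$ are finitely colored, then for some
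sequence $H_1<H_2<\dots$, all nonempty finite unions of its terms share one color.
\end{thm}

Under symmetric difference, the finite subsets of $\N$ form the group
$\bigoplus_n\Z_2$. The unions in Theorem \ref{hind}, together with the empty set,
form an infinite subgroup whose nonzero elements share one color.
In 2013, Golan and Tsaban found all semigroups that behave in a similar way.

\begin{defn}[\cite{GT}]
A set is \emph{almost-monochromatic} if the coloring is constant on a cofinite
subset of it. A semigroup $T$ is \emph{finitely synchronizing} if some finite set
$F\sub T$ satisfies $xy\in\{x,y\}\cup F$ whenever $x,y\in T$.
\end{defn}

\begin{thm}[Golan--Tsaban {\cite[Theorem 3.5]{GT}}]\label{main}
For a semigroup $S$, these three conditions are equivalent:
\begin{enumerate}
\item Every finite coloring of $S$ admits an infinite almost-monochromatic subsemigroup.
\item Every $2$-coloring of $S$ admits an infinite almost-monochromatic subsemigroup.
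\item $S$ contains an infinite finitely synchronizing subsemigroup, or a copy of $\bigoplus_n\Z_2$.
\end{enumerate}
\end{thm}

The substantial implication is $(2)\Rightarrow(3)$. Its proof in \cite{GT}, the
only earlier one we know of, has two ingredients. The first is Shevrin's theorem
\cite{shevrin}, quoted there without proof, which lists seven types of semigroups,
one of which occurs inside any infinite semigroup. The second is a coloring
assembled from pieces: a coloring of $\N$ is copied to a maximal disjoint family
of infinite cyclic subsemigroups, and the maximal subgroups are colored by another rule.

We simplify both ingredients. Section \ref{structure} proves directly the one
dichotomy that is needed. It does not distinguish the seven types, and uses
neither structure theory nor Ramsey's Theorem. In Section \ref{squares}, one rule
colors the whole semigroup, and Theorem \ref{main} follows.
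Section \ref{more} contains two supplements that play no part in that proof.

\begin{rem}[Attribution]
Theorem \ref{dich} is a coarse form of Shevrin's theorem, and its statement is his.
Minimal idempotents and groups of units are standard tools for periodic semigroups,
and individual steps below may have counterparts in \cite{shevrin}.
Lemma \ref{powers} is akin to the computation of triple products in \cite[Section 5]{GT}.
Banakh, Banakh and Bardyla \cite{BBB} prove a related dichotomy, whose conclusion is
an infinite chain or antichain; an antichain need not be a subsemigroup.
The intersection of the semigroups $U_i$ in Section \ref{structure} plays a role
similar to the tail intersections of Gadot and Tsaban \cite{gadot}, whose argument
invokes Shevrin's theorem.

Coloring points differently from their images under a map is a classical device
(Kat\v{e}tov \cite{katetov}). It is applied in \cite{GT} to inversion, and here to squaring.
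Lemma \ref{group} combines two familiar facts: commutators are products of squares,
and infinite groups with finite conjugacy classes have infinite abelian subgroups.
The short argument for $(3)\Rightarrow(1)$ is essentially that of \cite{GT}.
\end{rem}

\section{Shevrin's dichotomy, via the pigeon-hole principle}\label{structure}

For a subset $C$ of a semigroup, $C^n$ is the set of products of $n$ elements of $C$,
and $\la C\ra=\bigcup_{n\ge1}C^n$. A semigroup is \emph{periodic} when its cyclic
subsemigroups are finite; each element then has an idempotent power.
Idempotents are partially ordered by setting $e\le f$ when $ef=fe=e$.
Ideals are two-sided.

\begin{thm}[Shevrin \cite{shevrin}]\label{dich}
An infinite periodic semigroup contains an infinite group or an infinite finitely
synchronizing subsemigroup.
\end{thm}

\begin{lem}\label{powers}
Let $C$ be an infinite subset of a periodic semigroup. If some $C^n$ is finite,
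then there is an infinite subsemigroup $V$ with $V^2$ finite.
\end{lem}
\begin{proof}
If $C^n$ is finite, then $C^n=B^n$ for a finite $B\sub C$, so
$C^{n+1}=B^nC\sub BC^n$ is finite too. Replacing $C$ by its last infinite power,
we may thus assume that $C^2$ and $C^3$ are finite.

Each $x\in C$ induces a map $w\mapsto wx$ from $C^2$ to $C^3$. Take an infinite
$D\sub C$ whose members induce the same map, and fix $d\in D$. Then $D^3=D^2d$.
Multiplying repeatedly by $D$ on the left gives $D^{k+2}=D^2d^k$ for all $k\ge1$.
Hence $\la D\ra^2=D^2\cup D^2\la d\ra$ is finite.
\end{proof}

For the rest of this section, suppose that $T$ is a counterexample to
Theorem \ref{dich}. Chains of idempotents are finitely synchronizing semigroups,
and so are semigroups $V$ with $V^2$ finite. Therefore:
\begin{itemize}
\item[(A)] Every chain of idempotents in $T$ is finite.
\item[(B)] If $C\sub T$ is infinite, then so is $C^n$ for every $n$.
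\end{itemize}

\begin{lem}\label{fto}
For each $a\in T$, the map $x\mapsto xa$ is finite-to-one on $aT$, and the map
$x\mapsto ax$ is finite-to-one on $Ta$.
\end{lem}
\begin{proof}
By symmetry, we need only treat the first map. Suppose that it is constant on an
infinite set $C\sub aT$, and fix $c\in C$. Then $xy=cy$ for all $x\in C$ and $y\in aT$.
As $aT$ is a subsemigroup, it follows that $xy=c^ky$ for all $x\in C^k$ and $y\in aT$.
Let $e=c^n$ be idempotent. Then $C^{2n}=eC^n$, and so
\[
xy=ey=y\qquad(x,y\in C^{2n}).
\]
Thus $C^{2n}$ is a finitely synchronizing subsemigroup. It is infinite by (B),
contrary to the choice of $T$.
\end{proof}

\begin{lem}\label{ideals}
$T$ has an infinite subsemigroup $U$ such that each finite subset of $U$ lies in a
finite ideal of $U$.
\end{lem}
\begin{proof}
We first find an infinite subsemigroup $U$ such that $eTe$ is finite for every
idempotent $e\in U$. If $U=T$ does not work, use (A) to take an idempotent $f$
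minimal subject to $fTf$ being infinite. The group $G$ of units of the monoid $fTf$
is finite, so $U=fTf\sm G$ is infinite. If $x,y\in fTf$ and $xy\in G$, then $x$ is
right invertible, and so is its idempotent power. A right invertible idempotent of a
monoid is the identity, so $x\in G$. Thus $U$ is a subsemigroup. Its idempotents lie
strictly below $f$, so it is as required.

Let $a\in U$, and let $e=a^n$ be idempotent. Both maps of Lemma \ref{fto} send
$aTa$ into itself, and are finite-to-one there. Applying each $n$ times, we see that
$x\mapsto exe$ is a finite-to-one map from $aTa$ to the finite set $eTe$.
Hence $aTa$ is finite. By Lemma \ref{fto} again, $aT$ and $Ta$ are finite.
Since this holds for all $a\in U$, the ideal
\[
\{a\}\cup aU\cup Ua\cup\bigcup_{b\in Ua}bU
\]
generated by $a$ in $U$ is finite. Finally, a union of ideals is an ideal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
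Take $U$ as in Lemma \ref{ideals}. We construct infinite subsemigroups
$U=U_1\supseteq U_2\supseteq\cdots$ and distinct elements $a_i\in U_i$.
Given $U_i$, pick any new $a_i\in U_i$, and a finite ideal $I_i$ of $U$ containing it.
Write $x\sim_i y$ if $xw=yw$ and $wx=wy$ for all $w\in I_i$. This is a congruence on
$U$ with finitely many classes. Take an infinite $C\sub U_i$ inside one class, and an
idempotent power $e_i=c^n$ of some $c\in C$. Then
\[
U_{i+1}=\set{x\in U_i}{x\sim_i e_i}
\]
is a subsemigroup. It contains $C^n$, so it is infinite by (B).

Let $z_i\in U_i\cap I_i$ be the idempotent power of $e_ia_ie_i$. We have
$e_iz_i=z_ie_i=z_i$ and $z_{i+1}\sim_i e_i$, whence $z_i\le z_{i+1}$.
By (A), the sequence $z_1,z_2,\dots$ has an eventual value $z$, which belongs to
every $U_i$. Let $K$ be a finite ideal of $U$ containing $z$.
For $i<j$ we have $a_j\sim_i z$, so $a_ia_j=a_iz\in K$ and $a_ja_i=za_i\in K$. Hence
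\begin{equation}\label{off}
\la a_i\ra\la a_j\ra\sub K\qquad(i\ne j).
\end{equation}

It remains to control squares. Let $D$ be the set of elements that lie in $\la a_i\ra$
for at least two indices $i$. By \eqref{off}, $D^2\sub K$, so $D$ is finite by (B).
Enlarge the finite ideal $K$ so that $D\sub K$. For each of the infinitely many $i$
with $a_i\notin K$, let $b_i$ be the last power of $a_i$ outside $K$, or the idempotent
power of $a_i$ if no power is in $K$. Then $b_i^2\in\{b_i\}\cup K$, and the $b_i$ are
distinct since they lie outside $D$. By \eqref{off}, these elements and $K$ together
form an infinite finitely synchronizing subsemigroup, contrary to the choice of $T$.
\end{proof}

\section{Coloring by squares}\label{squares}

\begin{sqlem}\label{color}
Every semigroup $S$ has a $2$-coloring such that the set
\[
Q(T)=\set{x^2}{x\in T,\ x^2\ne x}
\]
is finite for every almost-monochromatic subsemigroup $T$.
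\end{sqlem}
\begin{proof}
Form a simple graph on $S$ by joining each non-idempotent $x$ to $x^2$.
Each vertex contributes at most one edge, and a cycle has as many edges as vertices,
so squaring rotates every cycle by one step. Thus a cycle through $x$ has vertex set
$\{x,x^2,x^4,\dots\}$, and distinct cycles are disjoint.
Delete one edge from each cycle, and $2$-color the resulting forest so that
neighbors differ. Every cycle receives both colors.

Let $T$ be a subsemigroup, and $F$ a finite set such that $T\sm F$ has one color.
Let $x\in T$ with $x^2\neq x$. If the edge $\{x,x^2\}$ was kept, then $x\in F$ or $x^2\in F$.
If it was deleted, then its cycle is contained in $T$, and is therefore one of the
finitely many cycles meeting $F$. This leaves finitely many possibilities for $x^2$.
\end{proof}

\begin{lem}\label{group}
An infinite group $G$ with finitely many squares contains $\bigoplus_n\Z_2$.
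\end{lem}
\begin{proof}
Since $g^{-1}xg=(g^{-1})^2(gx)^2x^{-1}$, each $x\in G$ has finitely many conjugates.
Hence the centralizer of a finite set has finite index, and is infinite.
A maximal abelian subgroup $A$ is its own centralizer, so $A$ is infinite.
On $A$, squaring is a homomorphism with finite image. Its kernel is an infinite
vector space over $\Z_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1\Rightarrow2)$ is immediate.

$(2\Rightarrow3)$ Use the coloring of the Squaring Lemma \ref{color} to obtain an
infinite subsemigroup $T$ with $Q(T)$ finite. An infinite cyclic subsemigroup of $T$
would make $Q(T)$ infinite, so $T$ is periodic. By Theorem \ref{dich}, $T$ contains an
infinite finitely synchronizing subsemigroup or an infinite group. In such a group,
all squares other than the identity lie in $Q(T)$, and Lemma \ref{group} applies.

$(3\Rightarrow1)$ For a copy of $\bigoplus_n\Z_2$, use the subgroup described after
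Theorem \ref{hind}. If $T$ is an infinite subsemigroup, finitely synchronizing with
finite set $F$, take an infinite set $A\sub T$ of one color. Then $A\cup F$ is an
almost-monochromatic subsemigroup.
\end{proof}

\begin{rem}
Hindman's Theorem cannot be avoided in $(3)\Rightarrow(1)$, since it follows at once
from the case $S=\bigoplus_n\Z_2$. Indeed, for each $n$, an infinite subsemigroup of
this group has two members that agree on $\{1,\dots,n\}$, and it contains their
symmetric difference. Thus it contains sets $H_1<H_2<\dots$ lying beyond the finitely
many members of exceptional color, as well as their finite unions.
\end{rem}

\section{Finite products and the explicit list}\label{more}

Theorem \ref{dich} also suffices for the extension of Hindman's Theorem given in \cite{GT}.
For $H=\{i_1<\dots<i_m\}$, put $a_H=a_{i_1}\cdots a_{i_m}$, and let
$\FP(a_1,a_2,\dots)$ be the set of all these products.

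\begin{thm}[Golan--Tsaban {\cite[Theorem 2.3]{GT}}]
Every finitely colored infinite semigroup $S$ contains distinct elements
$a_1,a_2,\dots$ for which $\FP(a_1,a_2,\dots)$ is almost-monochromatic.
\end{thm}
\begin{proof}
If $S$ has an infinite finitely synchronizing subsemigroup, apply Theorem \ref{main}.
Otherwise, by Theorem \ref{dich}, $S$ contains $(\N,+)$ or an infinite group.
In both cases there are $g_1,g_2,\dots$ with $g_H\ne g_{H'}$ whenever $H<H'$.
In $\N$, take $g_n=2^n$. In a group, make the usual choice $g_n\notin P^{-1}P$, where
$P$ consists of the identity and the products $g_H$ with $\max H<n$ (cf.\ \cite{gadot}).
Give $H$ the color of $g_H$, apply Theorem \ref{hind}, and put $a_n=g_{H_n}$.
\end{proof}

Golan and Tsaban observe that Shevrin's list makes condition (3) of Theorem \ref{main}
explicit. This, too, can be recovered without quoting the list.

\begin{prop}[Shevrin \cite{shevrin}]
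An infinite finitely synchronizing semigroup has an infinite subsemigroup $V$ such that
$V^2$ is finite, or $V$ is left zero ($xy=x$), right zero ($xy=y$), $(\N,\min)$,
$(\N,\max)$, or a fan (idempotents, with all products of distinct ones equal to a zero element).
\end{prop}
\begin{proof}
By Ramsey's Theorem, every finite coloring of the pairs from an infinite set is constant
on the pairs from an infinite subset. Thus there are distinct $a_1,a_2,\dots$ such that,
as $i<j$ vary, each of the two products $a_ia_j$ and $a_ja_i$ is always $a_i$, always
$a_j$, or constant. We may also assume that the $a_i$ have a common square $w$, or are all idempotent.

Consider the first case. If $x^2=y^2=w$, and $xy=y$ or $yx=y$, then $x^3=w$ and $y^3=y$.
Were one of the two products nonconstant, each $a_k$ with $k>1$ would occur both as $x$
and as $y$, giving $a_k=w$ for all $k>1$. So both are constant, and Lemma \ref{powers} applies.

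In the idempotent case, if neither product is constant, we obtain a left zero or right
zero semigroup, $(\N,\min)$ or $(\N,\max)$. Otherwise, by symmetry, let $a_ia_j=u$ for
all $i<j$. For $k>1$ we have $a_ku=a_ka_ka_{k+1}=u$ and $ua_k=a_1a_ka_k=u$, so $u$ is the
zero of $V=\la a_2,a_3,\dots\ra$. For $1<i<j$ we get $(a_ja_i)^2=u$, so $a_ja_i$ cannot
always be $a_i$, or always be $a_j$. It is therefore constant, and by the same argument
it is the zero of $V$. Thus $V$ is a fan.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BBB}
I. Banakh, T. Banakh and S. Bardyla,
\emph{A semigroup is finite if and only if it is chain-finite and antichain-finite},
arXiv:2012.03375.

\bibitem{gadot}
Y. Gadot and B. Tsaban,
\emph{Partition regularity of proper infinite parallelepiped sets},
arXiv:2212.06887.

\bibitem{GT}
G. Golan and B. Tsaban,
\emph{Hindman's Coloring Theorem in arbitrary semigroups},
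J. Algebra \textbf{395} (2013), 111--120. arXiv:1303.3600.

\bibitem{hindman}
N. Hindman,
\emph{Finite sums from sequences within cells of a partition of $N$},
J. Combin. Theory Ser. A \textbf{17} (1974), 1--11.

\bibitem{katetov}
M. Kat\v{e}tov,
\emph{A theorem on mappings},
Comment. Math. Univ. Carolinae \textbf{8} (1967), 431--433.

\bibitem{shevrin}
L. N. Shevrin,
\emph{On the theory of periodic semigroups} (Russian),
Izv. Vyssh. Uchebn. Zaved. Mat. 1974, no.~5, 205--215.

\end{thebibliography}

\end{document}
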